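\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Rem}{\mathcal R}
\newcommand{\Nn}{\mathcal N}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\dd}{\,dr\,dz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Finite-time breakdown of hollow jets and toroidal drops\\
in a 3D capillary Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a periodic column of gas in a viscous incompressible liquid, moving
under surface tension. We ask whether the Rayleigh--Plateau instability destroys
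the column in finite time. For axisymmetric Stokes flows, we prove that no smooth
solution is global once the area is below that of the straight cylinder of equal
volume. This covers arbitrarily small perturbations of every unstable cylinder.
We also show that all axisymmetric toroidal drops have a finite lifespan.
\end{abstract}

\section{Introduction}

The breakup of slender fluid columns by surface tension governs the production of
bubbles and drops, the closing of pores during sintering, and the collapse of air
channels in drawn glass. Its onset has been understood since Plateau and Rayleigh
\cite{Rayleigh}: a cylinder of radius $R$ lowers its area, at fixed volume,
through undulations of wavelength $L>2\pi R$. See \cite{Tomotika} for the viscous
growth rates and \cite{EV} for a review. For a column of gas in a very viscous
liquid, called a \emph{hollow jet}, experiments and formal asymptotics indicate
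that the neck then closes in finite time \cite{Doshi}. The decay of the area does
not give this conclusion, because the neck might thin forever. Viscous resistance
in a narrow region can indeed have such an effect: a rigid ball falling towards a
no-slip wall never reaches it \cite{H07,HT09}.

\medskip
Rigorous results on breakup mostly concern one-dimensional reduced models. They
include finite-time breakup of viscous filaments \cite{Renardy}, pinch-off of a
Hele-Shaw neck in finite or infinite time \cite{CENV}, and, very recently, rupture
for thin-film equations with small mobility exponent \cite{Rupture}. For the
unreduced equations, the splash singularities of \cite{CCFGG,CS} have another
origin: the initial velocity throws two nearby smooth parts of the boundary
against each other. Conformal maps give explicit capillary flows, but only in the
plane \cite{Hopper}. To our knowledge, it was not known whether the
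Rayleigh--Plateau instability leads to finite-time breakdown in the
three-dimensional viscous free boundary problem.
{\em We prove that it does for hollow jets in Stokes flow, throughout the unstable
range and with no slenderness assumption.}

\medskip
Let $\Omega(t)$ be the liquid domain and $\Sigma(t)$ its boundary. Let $n$ be the
unit normal pointing into the liquid, and $H=\operatorname{div}_\Sigma n$. The gas
is inviscid, and its uniform pressure is taken as the origin of pressures. With
viscosity $\mu>0$ and surface tension $\gamma>0$, the equations are
\begin{align}
-\mu\Delta u+\nabla p=0,\qquad \operatorname{div}u&=0
   &&\text{in }\Omega(t),\label{stokes}\\
(2\mu D(u)-p\,\mathrm{Id})\,n&=\gamma Hn &&\text{on }\Sigma(t),\label{traction}\\
\text{normal velocity of }\Sigma(t)&=u\cdot n &&\text{on }\Sigma(t),\label{kin}
\end{align}
where $D(u)$ is the symmetric gradient. The local theory of this evolution goes
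back to \cite{GP,Solonnikov}. Our results are a priori bounds and do not rely on
it. In cylindrical coordinates $(r,\theta,z)$, we assume A1 together with either
A2 or A3:
\begin{enumerate}
\item[A1.] $\Sigma(t)$ is a smooth connected surface of revolution that does not
meet the axis $\{r=0\}$. The flow is axisymmetric, without swirl.
\item[A2.] (Hollow jet.) Everything is $L$-periodic in $z$. The gas contains the
axis and the liquid fills the outside. For some number $P(t)$, the functions $u$,
$\nabla u$ and $p+P(t)$ decay exponentially as $r\to\infty$.
\item[A3.] (Ring.) $\Omega(t)$ is bounded, so that it is a solid torus.
\end{enumerate}
The surface is not assumed to be a graph over the axis, and no bound is imposed on
its slope or curvature. In A2, the pressure $-P(t)$ at infinity is an unknown,
which adjusts so that the volume of gas is conserved. Thus the column is not
squeezed from outside.

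Let $A(t)$ be the area of $\Sigma(t)$. Let $V$ be the volume of gas in case A2,
and of liquid in case A3. In case A2, all integrals are taken over one period. For
smooth solutions $V$ is constant, and multiplying \eqref{stokes} by $u$ gives,
with equality,
\begin{equation}\label{energy}
\gamma A(t)+2\mu\int_0^t\!\!\int_{\Omega(\tau)}|D(u)|^2\,dx\,d\tau\le\gamma A_0,
\qquad A_0=A(0).
\end{equation}

Our results are the following.

\begin{theorem}[Jet case]\label{thm_jet}
Consider a hollow jet on $[0,T)$, in the sense of Definition~\ref{def_jet}, with
$V=\pi R^2L$. If
\[
A_0<2\pi RL,
\]
then $T\le C\mu/\gamma$, where $C$ is finite and depends only on $R$, $L$ and
$A_0$. If moreover $A_0\le\frac32\pi RL$, then $T\le 80\,\mu A_0/(\gamma L)$.
\end{theorem}

\begin{theorem}[Ring case]\label{thm_ring}
Consider a toroidal drop on $[0,T)$, in the sense of Definition~\ref{def_ring}.
Then $T\le C\mu/\gamma$, where $C$ is finite and depends only on $V$ and $A_0$.
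\end{theorem}

The threshold in Theorem~\ref{thm_jet} cannot be raised, since the straight
cylinder is a steady solution of area $2\pi RL$. The surface
$r=(R^2-\eps^2/2)^{1/2}+\eps\cos(2\pi z/L)$ encloses the same volume, and has area
\[
2\pi RL+\frac{\pi L\eps^2}{2R}\Big(\frac{4\pi^2R^2}{L^2}-1\Big)+O(\eps^4).
\]
So for every $L>2\pi R$, the theorem applies to arbitrarily small perturbations of
the cylinder. Theorem~\ref{thm_ring} holds for all initial shapes. The shrinking
of toroidal drops is studied, in related settings, in \cite{PF,YB}.

We also state what is not proved. Inertia is neglected, and liquid threads are not
covered. The theorems bound the lifespan, but do not describe the singularity. The
expected one is the arrival of the liquid at the axis, and we do not exclude that
a self-contact or a loss of smoothness comes first. However, our definitions
require smoothness only at almost every time. Hence no energy-decreasing
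continuation through a null set of singular times can keep the initial topology
beyond the stated bounds.

\medskip
Let us explain the proof. The strategy is the one by which G\'erard-Varet,
Hillairet and Wang \cite{GHW} obtained the collision of a sphere with a wall under
slip conditions (see also \cite{GH12}, and \cite{TW} for an elastic wall). They
freeze the geometry, and test the momentum equation with the solution of a relaxed
drag problem in the narrow zone. The driving force then gives a term of order $T$,
whereas the remainders are controlled by the dissipation and are of order
$\sqrt T$.

Here capillarity is the driving force, and the relaxed problem treats each
horizontal slice as a plane flow. Around a circular hole of radius $h$, with no
pressure at infinity, this flow is
\[
u=-\frac{\gamma h}{2\mu}\,\frac{e_r}{r},\qquad h'=-\frac{\gamma}{2\mu}.
\]
It dissipates energy at the rate $\pi\gamma^2/\mu$ per unit length, however small
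$h$ is. This suggests a test function $\Theta\,e_r/r$, with $\Theta$ close to the
local radius. But the surface may carry beads, overhangs or thin sheets of liquid,
so that no local radius is available. Moreover, such a field is not
divergence-free, and the pressure is not controlled in so rough a domain.

{\em Both difficulties disappear if $\Theta$ is built from the potential $b$ of
the axial stress.} On the surface, $b$ equals $r\,n\cdot e_r$. In the liquid, the
pressure enters the resulting identity through a square of the favourable sign.
What is left is a curvature integral, which we bound from below by counting arcs
of the meridian curve. The function $b$ is an axisymmetric relative of the Airy
stress function used for plane capillary flows \cite{Hopper}, and its boundary
value is the classical flux of Delaunay surfaces \cite{KKS}. Pairing one row of a
divergence-free tensor with the potential of another is the usual div--curl
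device.

\medskip
Section~\ref{sec_def} defines the solutions. Sections~\ref{sec_jet} and
\ref{sec_ring} prove the two theorems. The estimates on the meridian curve and on
the pressure are proved in the appendices.

\section{On the definition of solutions}\label{sec_def}

We work in the meridian plane, with abscissa $r>0$ and ordinate $z$. Let $\omega$
and $\Gamma$ be the sections of $\Omega$ and $\Sigma$. We parametrize $\Gamma$ by
arclength $s$, with the liquid on the right, and write
\[
(r_s,z_s)=(\sin\psi,\cos\psi),\qquad c=\cos\psi,\qquad
n=c\,e_r-\sin\psi\,e_z,\qquad H=\frac cr-\psi_s .
\]
Integrals along $\Gamma$ are denoted by $\oint$, and $x_\pm=\max(\pm x,0)$. We set
\[
a=\oint r\,ds=\frac A{2\pi},\qquad v=\frac V{2\pi}.
\]
The extreme values of $r$ on $\Gamma$ satisfy
\begin{equation}\label{rmax}
\rmax^2-\rmin^2\le\oint r\,|dr|\le a .
\end{equation}

\subsection{The case of hollow jets}

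Let $\T=\R/L\mathbb Z$. A \emph{tube} is a smooth embedded closed curve
$\Gamma\subset(0,\infty)\times\T$ that is not contractible, and $\omega$ is the
unbounded component of its complement. Then $\oint dz=L$ and $\oint r^2dz=2v$. A
\emph{Stokes field} of $\Gamma$ is an axisymmetric pair $(u,p)$ without swirl,
smooth up to the boundary, that satisfies \eqref{stokes}, \eqref{traction} and the
decay in A2.

This decay is the natural one. For a solution of finite dissipation, the nonzero
Fourier modes in $z$ are given for $r>\rmax$ by modified Bessel functions, and
they decay exponentially. The zero mode is $\alpha e_r/r+\beta e_z$ with a
constant pressure. Conservation of the gas volume means $\alpha=0$, and $\beta=0$
fixes the frame.

\begin{definition}\label{def_jet}
A hollow jet on $[0,T)$ is a family $(\Gamma(t),u(t),p(t))$, given for $t=0$ and
for almost every $t\in(0,T)$, such that

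\smallskip\noindent
1) $\Gamma(t)$ is a tube, and $(u(t),p(t))$ is a Stokes field of $\Gamma(t)$;

\noindent
2) the volume $V$ does not depend on $t$;

\noindent
3) the dissipation is measurable in time, and \eqref{energy} holds for almost
every $t$.
\end{definition}

Every smooth solution of \eqref{stokes}--\eqref{kin} satisfying A1 and A2 is a
hollow jet. The kinematic condition \eqref{kin} is used only through 2) and 3).

\subsection{The case of toroidal drops}

A \emph{ring} is a smooth embedded closed curve $\Gamma\subset(0,\infty)\times\R$,
and $\omega$ is its interior. Stokes fields are defined as above, with no
condition at infinity.

\begin{definition}\label{def_ring}
A toroidal drop on $[0,T)$ is a family satisfying Definition~\ref{def_jet} with
rings in place of tubes.
\end{definition}

In both cases, we write from now on $p$ and $P$ for $p/\gamma$ and $P/\gamma$, and
we set
\[
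E=\frac{2\mu}{\gamma}D(u),\qquad \sigma=E-p\,\mathrm{Id},\qquad
\D=\int_\omega|E|^2\,r\dd .
\]
Thus $\operatorname{div}\sigma=0$ in the liquid and $\sigma n=Hn$ on its boundary.
The tensor $E$ is traceless, and
$|E|^2=E_{rr}^2+E_{\theta\theta}^2+E_{zz}^2+2E_{rz}^2$. Inequality \eqref{energy}
becomes
\begin{equation}\label{energy2}
a(t)+\frac{\gamma}{2\mu}\int_0^t\D\,d\tau\le a_0,\qquad a_0=a(0).
\end{equation}
It is therefore enough to bound $\D$ from below, at a fixed time, uniformly over
all curves with the given volume and with $a\le a_0$.

\section{Proof of breakdown for hollow jets}\label{sec_jet}

We fix a tube and a Stokes field of this tube, and we set
\[
\lambda=P_+ .
\]
Formulas \eqref{weak} and \eqref{bdef}--\eqref{rem} below hold for rings as well,
with $\lambda=0$ and with no discussion at infinity.

\subsection{Some features of the weak formulation}

The two components of $\operatorname{div}\sigma=0$ are
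\begin{align}
\pa_r\sigma_{rr}+\pa_zE_{rz}+\frac{E_{rr}-E_{\theta\theta}}{r}&=0,\label{radial}\\
\pa_r(rE_{rz})+\pa_z(r\sigma_{zz})&=0.\label{axial}
\end{align}
Let $\Theta$ be locally Lipschitz on $\overline\omega$, with $\Theta$ and
$\nabla\Theta$ of at most polynomial growth. If $P<0$, assume also that $\Theta$
vanishes for large $r$. We apply the divergence theorem in $\omega$ to the plane
field $\Theta\,(\sigma_{rr}-\lambda,E_{rz})$. There is no contribution from
infinity, and the outward normal on $\Gamma$ is $-n$. By \eqref{radial},
\begin{equation}\label{weak}
\int_\omega\Big[(\sigma_{rr}-\lambda)\,\pa_r\Theta+E_{rz}\,\pa_z\Theta
-(E_{rr}-E_{\theta\theta})\frac{\Theta}{r}\Big]\dd
=-\oint(H-\lambda)\,\Theta\,dz .
\end{equation}
This is the weak formulation for the test function $\Theta e_r/r$.

We shall need the quantity
\begin{equation}\label{mdef}
m=\oint Hr^2dz=\oint\big(rc^2-r^2(\sin\psi)_s\big)\,ds
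=\oint r(1+\sin^2\psi)\,ds .
\end{equation}
When $P>0$, we may take $\Theta=r^2/2$ in \eqref{weak}. As $E$ is traceless, this
gives
\begin{equation}\label{virial}
K:=\int_\omega w\,r\dd=\lambda v-\frac m2,\qquad
w:=\sigma_{zz}-\lambda-\tfrac32E_{zz}=-(p+P)-\tfrac12E_{zz}.
\end{equation}

\subsection{Construction of the test function}

\begin{lemma}\label{lem_b}
There is a smooth function $b$ on $\overline\omega$ such that
\begin{equation}\label{bdef}
\pa_rb=r\sigma_{zz},\qquad \pa_zb=-rE_{rz}\quad\text{in }\omega,\qquad
b=rc\quad\text{on }\Gamma .
\end{equation}
For a tube, $b-Pr^2/2$ is bounded.
\end{lemma}

\begin{proof}
The form $r\sigma_{zz}\,dr-rE_{rz}\,dz$ is closed by \eqref{axial}. Along $\Gamma$
it equals
\[
-r\,(\sigma n)\cdot e_z\,ds=rH\sin\psi\,ds=d(r\cos\psi).
\]
Its integral over $\Gamma$ therefore vanishes. For a tube, $\Gamma$ generates the
homology of $\overline\omega$, and for a ring $\overline\omega$ is simply
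connected. So the form is exact, and we choose the primitive that equals $rc$ on
$\Gamma$. The last claim follows from the decay of $\sigma_{zz}-P$.
\end{proof}

Our test function is $\Theta e_r/r$, with
\begin{equation}\label{theta}
\Theta=b_+-\frac{\lambda r^2}{2},\qquad
y:=\frac{\pa_r\Theta}{r}=\sigma_{zz}\mathbf 1_{\{b>0\}}-\lambda,\qquad
Y:=\int_\omega y^2\,r\dd .
\end{equation}
For large $r$, we have $b>0$ if $P>0$, and $b<0$ if $P<0$. In all cases $\Theta$
is bounded and admissible in \eqref{weak}, and $Y$ is finite. Almost everywhere,
\begin{equation}\label{ydec}
r(\sigma_{zz}-\lambda)=ry-\pa_rb_-,\qquad
\pa_z\Theta=-rE_{rz}\mathbf 1_{\{b>0\}} .
\end{equation}
Since $y=-\lambda$ on $\{b<0\}$, and $\sigma_{rr}=\sigma_{zz}+E_{rr}-E_{zz}$, we
find
\[
(\sigma_{rr}-\lambda)\,\pa_r\Theta=ry^2+\lambda\,\pa_rb_-+(E_{rr}-E_{zz})\,ry .
\]
If $\lambda>0$, then $b_-$ vanishes for large $r$, so that
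\[
\int_\omega\pa_rb_-\dd=-\oint b_-\,c\,ds=\oint rc_-^2\,ds .
\]
On $\Gamma$ we have $\Theta=rc_+-\lambda r^2/2$. Hence \eqref{weak} becomes
\begin{equation}\label{main}
Y+I+\lambda\oint rc_-^2\,ds
=\lambda\oint rc_+^2\,ds+\frac{\lambda m}{2}-\lambda^2v+\Rem,
\end{equation}
where
\begin{equation}\label{IJ}
I=\oint Hr\,c_+^2\,ds
\end{equation}
is the capillary term, and the remainder is
\[
\Rem=\int_\omega\Big[(E_{zz}-E_{rr})\,ry+rE_{rz}^2\mathbf 1_{\{b>0\}}
+(E_{rr}-E_{\theta\theta})\frac\Theta r\Big]\dd .
\]

\begin{lemma}\label{lem_rem}
Let $J=\oint c_+^3\,ds$. For all $\eps\in(0,1)$,
\begin{equation}\label{rem}
\Rem\le\eps\,(Y+J+\lambda^2v)+\frac3\eps\,\D .
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\int_\omega\Theta^2r^{-3}\dd$, which is finite. Integrating
$\pa_r(\Theta^2/r^2)$ over $\omega$ gives
\[
2X=\oint\frac{\Theta^2}{r^2}\,dz+2\int_\omega\frac{\Theta y}{r}\dd
\le\oint\frac{\Theta^2}{r^2}\,dz+X+Y .
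\]
For either sign of $c$, we have
$(c_+-\lambda r/2)^2c\le c_+^3+\lambda^2r^2c/4$. Thus $X\le Y+J+\lambda^2v/2$.

A difference of two diagonal entries of $E$ is at most $\sqrt2|E|$, and
$E_{rz}^2\le|E|^2/2$. By the Cauchy--Schwarz inequality,
\[
\Rem\le\sqrt{2\D}\,(\sqrt Y+\sqrt X)+\frac\D2
\le2\sqrt{2\D}\,(Y+J+\lambda^2v)^{1/2}+\frac\D2 .
\]
Young's inequality gives \eqref{rem}.
\end{proof}

The next lemma says that the capillary term is never smaller than for a straight
cylinder, whatever the shape of the tube.

\begin{lemma}\label{lem_curve}
Every tube satisfies $I\ge L$ and $I\ge J/2$.
\end{lemma}

\noindent This is proved in Appendix~\ref{app_curve}.

\medskip
To reach the sharp threshold, we also need a one-sided bound on the quantity $K$
in \eqref{virial}. Note that $K$ vanishes at equilibrium.

\begin{lemma}\label{lem_K}
Assume that $P>0$, $v=R^2L/2$ and $a\le RL$. For every $\eps\in(0,1)$ there is a
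constant $C_\eps$, depending only on $\eps$, $R$ and $L$, such that
\[
\lambda K\le\frac Y2+\eps\lambda^2v+C_\eps\D .
\]
\end{lemma}

\noindent This is proved in Appendix~\ref{app_K}.

\subsection{Conclusion of the proof of Theorem \ref{thm_jet}}

Write $a_0=(1-\eta)RL$ with $\eta\in(0,1)$. By \eqref{energy2}, at almost every
time we have a tube with
\begin{equation}\label{ratio}
v=\frac{R^2L}{2},\qquad a\le a_0,\qquad
\frac{a^2}{2v}\le(1-\eta)^2L\le(1-\eta)L .
\end{equation}
We fix such a time, and take $\eps=\eta/6$.

\begin{itemize}
\item Assume first that $P>0$. By \eqref{virial},
\[
\frac{\lambda m}2=\lambda m-\lambda^2v+\lambda K .
\]
By \eqref{mdef}, $m+\oint rc_+^2\,ds\le2a$. So \eqref{main} yields
\[
Y+I\le2\lambda a-2\lambda^2v+\lambda K+\Rem .
\]
We insert Lemmas \ref{lem_rem} and \ref{lem_K}, and use $J\le2I$. The terms in $Y$
are absorbed because $\frac12+\eps<1$. This leaves
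\begin{equation}\label{almost}
(1-2\eps)I\le2\lambda a-2(1-\eps)\lambda^2v+C\D,
\end{equation}
where $C=C_\eps+3/\eps$.
\item If $P\le0$, then $\lambda=0$ and \eqref{main} reads $Y+I=\Rem$. So
\eqref{almost} follows from Lemma~\ref{lem_rem} and $J\le 2I$.
\end{itemize}

We now maximize the right-hand side of \eqref{almost} in $\lambda$, and use
$I\ge L$ and \eqref{ratio}:
\[
(1-2\eps)L\le\frac{a^2}{2(1-\eps)v}+C\D\le\frac{1-\eta}{1-\eps}\,L+C\D .
\]
Since $(1-2\eps)(1-\eps)\ge1-\eta/2$, we obtain
\[
\D\ge\frac{\eta L}{2C}\qquad\text{for almost every }t\in(0,T).
\]
Then \eqref{energy2} gives $T\le4C\mu a_0/(\gamma\eta L)$. This is the first
claim.

\medskip
The explicit bound does not require Lemma~\ref{lem_K}. Assume $a_0\le\frac34RL$,
so that $a^2/v\le\frac98L$. By \eqref{mdef},
$\oint rc_+^2\,ds+m/2\le\frac32a$. We use \eqref{main}, Lemma~\ref{lem_curve}, and
\eqref{rem} with $\eps=1/16$, to get
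\[
\frac78L\le\frac32\lambda a-\frac{15}{16}\lambda^2v+48\D
\le\frac35\,\frac{a^2}{v}+48\D\le\frac{27}{40}L+48\D .
\]
Hence $\D\ge L/240$, and
\[
T\le\frac{480\,\mu a_0}{\gamma L}=\frac{240}{\pi}\,\frac{\mu A_0}{\gamma L}
\le\frac{80\,\mu A_0}{\gamma L}.
\]
Theorem~\ref{thm_jet} is proved. \qed

\section{Proof of Theorem \ref{thm_ring}}\label{sec_ring}

We use the same test function, now with $\lambda=0$. The new feature is that the
meridian curve makes one full turn, which adds a term of the wrong sign to $I$. We
fix a ring with $\int_\omega r\dd=v$ and $a\le a_0$, and a Stokes field of this
ring. Let $\ell$ be the length of the projection of $\Gamma$ on the axis. The
counterpart of Lemma~\ref{lem_curve}, also proved in Appendix~\ref{app_curve}, is
the following.

\begin{lemma}\label{lem_curve2}
For every ring, there is a number $\Nn\ge0$ such that
\[
I\ge\frac J2+\frac\pi2(\Nn-\rmin),\qquad\text{and}\qquad
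\ell\le\frac{J}{\kappa^2}+4\kappa(\Nn+\rmax)
\quad\text{for all }\kappa\in(0,\tfrac12].
\]
\end{lemma}

\paragraph{Size of the drop.}
The length of $\Gamma$ is at most $a/\rmin$. By the plane isoperimetric
inequality, $v\le\rmax a^2/(4\pi\rmin^2)$. If $\rmin^2\ge a$, then \eqref{rmax}
gives $\rmax\le\sqrt2\,\rmin$, and so $\rmin\le a^2/v$. Using \eqref{rmax} again,
and then $v\le\ell\rmax^2/2$, we get in all cases
\[
\rmax\le R_0:=\big(2a_0+a_0^4/v^2\big)^{1/2},\qquad \ell\ge\ell_0:=2v/R_0^2 .
\]
We take $\kappa=\min\big(\frac12,\frac{\ell_0}{8R_0}\big)$ in
Lemma~\ref{lem_curve2}. As $4\kappa\le\kappa^{-2}$, it follows that
\begin{equation}\label{c0}
J+\Nn\ge c_0:=\frac{\kappa^2\ell_0}{2}.
\end{equation}

\paragraph{Narrow holes.}
Identity \eqref{main} reads $Y+I=\Rem$. With $\eps=1/4$ in \eqref{rem}, we get
$I\le J/4+12\D$. By Lemma~\ref{lem_curve2},
\[
J+\Nn\le48\D+2\pi\rmin .
\]
If $\rmin\le c_0/(4\pi)$, then \eqref{c0} gives $\D\ge c_0/96$.

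\paragraph{Wide holes.}
If $\rmin>c_0/(4\pi)$, we take $\Theta=1$ in \eqref{weak}. Since
$\oint\cos\psi\,d\psi=0$,
\[
\int_\omega\frac{E_{rr}-E_{\theta\theta}}{r}\dd=\oint\frac{c^2}{r}\,ds
\ge\frac1a\Big(\oint|c|\,ds\Big)^2\ge\frac{4\ell_0^2}{a_0}.
\]
The left-hand side is at most $\sqrt{2\D v}/\rmin^2$. Hence
\[
\D\ge\frac{8\ell_0^4}{a_0^2v}\Big(\frac{c_0}{4\pi}\Big)^4 .
\]

\paragraph{Conclusion.}
In both cases $\D\ge c_1$, where $c_1>0$ depends only on $a_0$ and $v$. By
\eqref{energy2}, $T\le2\mu a_0/(\gamma c_1)$. \qed

\appendix

\section{Estimates on the meridian curve}\label{app_curve}

We prove Lemmas \ref{lem_curve} and \ref{lem_curve2} together. Let $g$ be the
even, $2\pi$-periodic function given by
\[
g(\psi)=\int_{|\psi|}^{\pi/2}\cos^2t\,dt\quad\text{for }|\psi|\le\frac\pi2,
\qquad g(\psi)=0\quad\text{for }\frac\pi2\le|\psi|\le\pi .
\]
Set $f=c_+^3-g\,|\sin\psi|$. We claim that
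\begin{equation}\label{fineq}
f\ge\frac{c_+^3}{2}\quad\text{everywhere},\qquad
f+\frac\pi4|\sin\psi|\ge c\quad\text{where }c\ge0 .
\end{equation}
It suffices to consider $0\le\psi\le\pi/2$. There $g\le c(1-\sin\psi)$, so that
$f\ge c(1-\sin\psi)=c^3/(1+\sin\psi)$. Also
$\frac\pi4-g=\frac12(\psi+c\sin\psi)\ge c\sin\psi$, which gives the second
inequality.

\paragraph{\em Counting arcs.}
By Sard's theorem, almost every $\rho\in(\rmin,\rmax)$ is a regular value of $r$
on $\Gamma$. For such $\rho$, the set $\Gamma\cap\{r<\rho\}$ is a finite union of
simple oriented arcs, which meet the line $r=\rho$ transversally at their ends.
For a tube, we lift each arc to the plane. An arc is called \emph{ascending} if it
ends above its starting point, and \emph{descending} otherwise. Let $N^+(\rho)$ be
the number of ascending arcs.

Along one arc, choose the continuous determination of $\psi$ whose initial value
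$\psi_0$ lies in $(-\pi,0)$. Let $\psi_1$ be its final value, and let
$\hat\psi_1\in(0,\pi)$ be congruent to $\psi_1$ modulo $2\pi$. We close the arc by
a vertical segment and apply the theorem of turning tangents
\cite[Sections 4-5 and 5-7]{doCarmo}. Note that $\psi$ is measured clockwise.

An ascending arc gives a clockwise curve, whose corners have exterior angles
$\pi-\hat\psi_1$ and $\pi+\psi_0$. A descending arc gives a counterclockwise
curve, with exterior angles $-\hat\psi_1$ and $\psi_0$. The total turning is
$2\pi$ in the first case and $-2\pi$ in the second. Hence $\psi_1=\hat\psi_1$ for
an ascending arc, and $\psi_1=\hat\psi_1-2\pi$ for a descending arc. Consequently,
\[
\int_{\rm arc}c_+^2\,d\psi=
\begin{cases}
\frac\pi2-g(\psi_0)-g(\psi_1)&\text{if the arc is ascending},\\[2pt]
-g(\psi_0)-g(\psi_1)&\text{if it is descending}.
\end{cases}
\]
We sum over the arcs and integrate in $\rho$. By the area formula,
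\[
\oint(\rmax-r)\,c_+^2\,d\psi
=\frac\pi2\int_{\rmin}^{\rmax}N^+(\rho)\,d\rho-\oint g\,|\sin\psi|\,ds .
\]
The total turning of $\Gamma$ is $0$ for a tube, and $2\pi$ for a ring. So
$W:=\oint c_+^2\,d\psi$ equals $0$ and $\pi/2$ respectively. As
$I=J-\oint rc_+^2\,d\psi$, we arrive at
\begin{equation}\label{Iformula}
I=\oint f\,ds+\frac\pi2\int_{\rmin}^{\rmax}N^+(\rho)\,d\rho-W\rmax .
\end{equation}

\paragraph{\em The part seen from the axis.}
Let $\Gamma'$ be the set of points of $\Gamma$ where $c>0$ and where $r$ is
minimal among the points of $\Gamma$ at the same height. At almost every height in
the projection of $\Gamma$, there is exactly one point of $\Gamma'$. Therefore
\begin{equation}\label{proj}
\int_{\Gamma'}c\,ds=L\quad\text{for a tube},\qquad
\int_{\Gamma'}c\,ds=\ell\quad\text{for a ring}.
\end{equation}
Let $\rho$ be a regular value, and let $x\in\Gamma'\cap\{r=\rho\}$. Then $x$ is an
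end of one of the arcs above, and the interior of this arc never has the same
height as $x$. Since $c>0$ at $x$, the arc lies above $x$ if it starts at $x$, and
below $x$ if it ends at $x$. In both cases it is ascending. So
$\Gamma'\cap\{r=\rho\}$ has at most $2N^+(\rho)$ points, and
\begin{equation}\label{visible}
\int_{\Gamma'}|\sin\psi|\,ds\le2\int_{\rmin}^{\rmax}N^+(\rho)\,d\rho .
\end{equation}

\subsection{Proof of Lemma \ref{lem_curve}}

Here $W=0$. The bound $I\ge J/2$ follows from \eqref{Iformula} and \eqref{fineq}.
Since $f\ge0$, we also get from \eqref{Iformula}, \eqref{visible}, \eqref{fineq}
and \eqref{proj} that
\[
I\ge\int_{\Gamma'}\Big(f+\frac\pi4|\sin\psi|\Big)\,ds\ge\int_{\Gamma'}c\,ds=L .
\]

\subsection{Proof of Lemma \ref{lem_curve2}}

At a point where $r=\rmin$, the tangent points upwards. Close the arc through this
point by a vertical segment. The resulting simple curve has an upward tangent at a
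leftmost point, so it is clockwise and the arc is ascending. Thus $N^+\ge1$ almost
everywhere, and
\[
\Nn:=\int_{\rmin}^{\rmax}\big(N^+(\rho)-1\big)\,d\rho\ge0 .
\]
The first inequality of the lemma now follows from \eqref{Iformula} and
\eqref{fineq}, with $W=\pi/2$.

For $0<\kappa\le\frac12$ and $c>0$, we have
$c\le c^3/\kappa^2+2\kappa|\sin\psi|$, as one sees by distinguishing $c\ge\kappa$
from $c<\kappa$. We integrate this over $\Gamma'$ and use \eqref{proj} and
\eqref{visible}. This gives the second inequality.

\section{Estimate on the pressure}\label{app_K}

We prove Lemma~\ref{lem_K}, so that $\lambda=P>0$. For a subset $B$ of the
meridian plane, we write $|B|=\int_Br\dd$. The gas contains $\{r<\rmin\}$, so
$\rmin\le R$. By \eqref{rmax},
\[
\rmax<R_1:=(R^2+2RL)^{1/2}.
\]

\paragraph{\em The far field.}
Let a bar denote the mean over $z\in\T$ at a fixed radius $r\ge R_1$. By
periodicity, $\overline{E_{zz}}=0$. By incompressibility $r\,\overline{u_r}$ is
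constant, and the constant is zero because of the decay. So
$\overline{E_{rr}}=\overline{E_{\theta\theta}}=0$. The mean of \eqref{radial} then
shows that $\overline p$ is constant, and hence equal to $-P$. Therefore
\begin{equation}\label{means}
\overline{p+P}=\overline w=0\quad\text{for }r\ge R_1,\qquad
K=\int_{\omega\cap\{r<2R_1\}}w\,r\dd .
\end{equation}

\paragraph{\em Splitting of the liquid.}
Let $h(z)=\max\{r:(r,z)\in\Gamma\}$. Divide $\T$ into $M$ intervals of length
$L/M$. On each of them, let $h_*$ be the maximum of $h$ over the closed interval,
and let $k$ be the smallest multiple of $R_1/M$ that is at least $h_*$. Then
$h\le h_*\le k\le R_1$. Up to null sets, $\omega\cap\{r<2R_1\}$ is the disjoint
union of
\[
\omega_0=\{k(z)<r<2R_1\},\qquad \omega_1=\{h(z)<r<k(z)\},\qquad
\omega_2=\omega\cap\{r<h(z)\}.
\]
We first show that $\omega_1$ is small. Let $\rho$ be a regular value of $r$ on
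$\Gamma$, and let $N(\rho)$ be the number of points of $\Gamma\cap\{r=\rho\}$. The
set $\{h>\rho\}$ is the projection of $\Gamma\cap\{r>\rho\}$. If $N(\rho)=0$, it
is empty or equal to $\T$. Otherwise it is a union of at most $N(\rho)/2$
intervals. In either case, $\{h\le\rho<h_*\}$ has length at most $N(\rho)L/M$.
Thus
\[
\int_\T\frac{h_*^2-h^2}{2}\,dz\le\frac LM\int_0^\infty\rho N(\rho)\,d\rho
=\frac LM\oint r\,|dr|\le\frac{RL^2}{M}.
\]
Moreover $(k^2-h_*^2)/2\le R_1^2/M$. So we can fix $M$, depending only on $\eps$,
$R$ and $L$, such that
\begin{equation}\label{small}
|\omega_1|\le\frac{\eps v}{2}.
\end{equation}

\paragraph{\em The outer part.}
We use the Ne\v{c}as inequality \cite[Chapter IV]{BF}: on a bounded connected
Lipschitz domain $\mathcal O\subset\R^3$, every $q\in L^2(\mathcal O)$ with zero
mean satisfies
$\|q\|_{L^2(\mathcal O)}\le C(\mathcal O)\|\nabla q\|_{H^{-1}(\mathcal O)}$. The
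same holds, with another constant, if instead $q$ has zero mean on a fixed subset
of positive measure.

Let $\mathcal O$ be the interior of the solid obtained by rotating
$\omega_0\cap\{0<z<L\}$ about the axis. It is a connected Lipschitz domain
contained in the liquid. Once $M$ is fixed, there are only finitely many
possibilities for it. In $\mathcal O$ we have $\nabla(p+P)=\operatorname{div}E$,
and $p+P$ has zero mean on $\{R_1<r<2R_1\}$ by \eqref{means}. Hence
$\|w\|_{L^2(\mathcal O)}\le C\sqrt\D$, with $C=C(\eps,R,L)$. It follows that
\begin{equation}\label{K0}
\lambda\int_{\omega_0}w\,r\dd\le\frac{\eps\lambda^2v}{2}+C'(\eps,R,L)\,\D .
\end{equation}

\paragraph{\em The intermediate part.}
For almost every $z$, the curve is transversal to the horizontal line at height
$z$. At $r=h(z)$ the liquid lies on the outer side, so $c>0$ and $b_-=0$ there. By
\eqref{ydec},
\[
\int_{h(z)}^{k(z)}(\sigma_{zz}-\lambda)\,r\,dr
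=\int_{h(z)}^{k(z)}y\,r\,dr-b_-(k(z),z)\le\int_{h(z)}^{k(z)}y\,r\,dr .
\]
By Young's inequality,
\begin{equation}\label{K1}
\lambda\int_{\omega_1}w\,r\dd
\le\lambda\int_{\omega_1}\Big(|y|+\frac32|E|\Big)r\dd
\le\frac Y2+\lambda^2|\omega_1|+\frac98\D .
\end{equation}

\paragraph{\em The inner part.}
For almost every $z$, the slice of $\omega_2$ is a finite union of intervals
$(r_1,r_2)$ with ends on $\Gamma$. We have $c>0$ at $r_1$ and $c<0$ at $r_2$. By
\eqref{bdef},
\[
\int_{r_1}^{r_2}\sigma_{zz}\,r\,dr=b(r_2,z)-b(r_1,z)\le0 .
\]
Consequently,
\begin{equation}\label{K2}
\lambda\int_{\omega_2}w\,r\dd
\le\int_{\omega_2}\Big(-\lambda^2+\frac32\lambda|E|\Big)r\dd\le\frac9{16}\D .
\end{equation}
Adding \eqref{K0}, \eqref{K1} and \eqref{K2}, and using \eqref{small}, we obtain
Lemma~\ref{lem_K}. \qed

\begin{thebibliography}{99}

\bibitem{BF} F.~Boyer and P.~Fabrie.
{\em Mathematical Tools for the Study of the Incompressible Navier--Stokes
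Equations and Related Models}. Springer, 2013.

\bibitem{CCFGG} A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo, and
J.~G\'omez-Serrano. Splash singularities for the free boundary Navier--Stokes
equations. {\em Ann. PDE}, 5, 2019.

\bibitem{CENV} P.~Constantin, T.~Elgindi, H.~Nguyen, and V.~Vicol.
On singularity formation in a Hele-Shaw model.
{\em Comm. Math. Phys.}, 363:139--171, 2018.

\bibitem{CS} D.~Coutand and S.~Shkoller.
On the splash singularity for the free-surface of a Navier--Stokes fluid.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 36:475--503, 2019.

\bibitem{doCarmo} M.~do~Carmo.
{\em Differential Geometry of Curves and Surfaces}. Prentice-Hall, 1976.

\bibitem{Doshi} P.~Doshi, I.~Cohen, W.~Zhang, M.~Siegel, P.~Howell, O.~Basaran,
and S.~Nagel. Persistence of memory in drop breakup: the breakdown of
universality. {\em Science}, 302:1185--1188, 2003.

\bibitem{EV} J.~Eggers and E.~Villermaux. Physics of liquid jets.
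{\em Rep. Prog. Phys.}, 71:036601, 2008.

\bibitem{Rupture} Finite-time rupture for the thin-film equation for $0<n<1$.
arXiv:2612.11577, 2026.

\bibitem{GH12} D.~G\'erard-Varet and M.~Hillairet.
Computation of the drag force on a sphere close to a wall: the roughness issue.
{\em ESAIM Math. Model. Numer. Anal.}, 46:1201--1224, 2012.

\bibitem{GHW} D.~G\'erard-Varet, M.~Hillairet, and C.~Wang.
The influence of boundary conditions on the contact problem in a 3D
Navier--Stokes flow. {\em J. Math. Pures Appl.}, 103:1--38, 2015.

\bibitem{GP} M.~G\"unther and G.~Prokert.
Existence results for the quasistationary motion of a free capillary liquid drop.
{\em Z. Anal. Anwendungen}, 16:311--348, 1997.

\bibitem{H07} M.~Hillairet.
Lack of collision between solid bodies in a 2D incompressible viscous flow.
{\em Comm. Partial Differential Equations}, 32:1345--1371, 2007.

\bibitem{HT09} M.~Hillairet and T.~Takahashi.
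Collisions in three-dimensional fluid structure interaction problems.
{\em SIAM J. Math. Anal.}, 40:2451--2477, 2009.

\bibitem{Hopper} R.~Hopper.
Plane Stokes flow driven by capillarity on a free surface.
{\em J. Fluid Mech.}, 213:349--375, 1990.

\bibitem{KKS} N.~Korevaar, R.~Kusner, and B.~Solomon.
The structure of complete embedded surfaces with constant mean curvature.
{\em J. Differential Geom.}, 30:465--503, 1989.

\bibitem{PF} E.~Pairam and A.~Fern\'andez-Nieves.
Generation and stability of toroidal droplets in a viscous liquid.
{\em Phys. Rev. Lett.}, 102:234501, 2009.

\bibitem{Rayleigh} Lord Rayleigh.
On the instability of cylindrical fluid surfaces.
{\em Phil. Mag.}, 34:177--180, 1892.

\bibitem{Renardy} M.~Renardy. Finite time breakup of viscous filaments.
{\em Z. Angew. Math. Phys.}, 52:881--887, 2001.

\bibitem{Solonnikov} V.~A. Solonnikov.
On quasistationary approximation in the problem of motion of a capillary drop.
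In {\em Topics in Nonlinear Analysis}, pages 643--671. Birkh\"auser, 1999.

\bibitem{TW} K.~Tawri and N.~Ward.
Finite-time contact in fluid-elastic structure interaction: Navier-slip coupling
condition. arXiv:2604.06362, 2026.

\bibitem{Tomotika} S.~Tomotika.
On the instability of a cylindrical thread of a viscous liquid surrounded by
another viscous fluid. {\em Proc. R. Soc. Lond. A}, 150:322--337, 1935.

\bibitem{YB} Z.~Yao and M.~Bowick.
The shrinking instability of toroidal liquid droplets in the Stokes flow regime.
{\em Eur. Phys. J. E}, 34:32, 2011.

\end{thebibliography}
\end{document}
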